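\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Puncturing constructions of self-orthogonal and self-dual MRD codes from semifield codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of maximum rank-distance (MRD) codes that are contained in their duals. For \(\F_{q^m}\)-linear codes of length \(n\le m\) we determine all possible parameters. In particular, a self-dual code exists if and only if \(q\equiv3\pmod4\), \(n\equiv2\pmod4\) and \(m\) is even. For codes of \(m\times n\) matrices we decide every case except certain self-dual ones with \(n\le m<2n\). The construction turns the inclusion of a code in its dual into equations for a family of field elements, and solves them by puncturing one codeword of a semifield code. As an application, we determine the largest dimension of a quantum stabilizer code in the rank metric, for every field, array size and distance.
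\end{abstract}

\section{Introduction}

Maximum rank-distance codes were introduced by Delsarte~\cite{Del} and Gabidulin~\cite{Gab}. They exist over every finite field for all parameters, and the dual of an MRD code is again MRD. It is therefore natural to ask when an MRD code can equal its dual, or be contained in it.

The systematic study of this question began with Nebe and Willems~\cite{NW}. They proved that there is no self-dual MRD code in characteristic \(2\). They also proved that a Gabidulin code of \(n\times n\) matrices and dimension \(n^2/2\) is equivalent to a self-dual code exactly when \(q\equiv3\pmod4\) and \(n\equiv2\pmod4\). These congruences are not necessary for rectangular matrices, since Morrison's enumeration~\cite{Mor} contains self-dual MRD codes of \(4\times2\) matrices over \(\F_5\). Berhuy~\cite{Ber} considered \(\F_{q^m}\)-linear self-dual MRD codes of length \(n\) and settled the case \(m=n\). Hermitian self-orthogonal Gabidulin codes were studied by Ho~\cite{Ho}.

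A symplectic form of the question arises in quantum error correction. Delfosse and Z\'emor~\cite{DZ} introduced rank-metric stabilizer codes for a memory with \(\ell\) layers and \(N\) cells, and constructed them for square arrays of odd side. Nizuka and Matsumoto~\cite{NM} obtained further arrays from self-dual bases of extensions of even degree. To our knowledge, the existence problem for general parameters has been open in all three settings.

The first step of our method resembles the construction of optimal Ferrers diagram codes by Xu, Duan, Jin and Ning~\cite{XDJN}. They need an MRD code inside the Delsarte dual of a punctured code. They write a semifield code in terms of unknown bases of an extension field, so that the inclusion becomes a short system of orthogonality equations for those bases. We also reduce the inclusion \(\C\subseteq\C^\perp\) to orthogonality equations. Our equations say that a certain bilinear form has a run of zero coefficients. A suitable codeword of a semifield code has a very long such run, and puncturing it shortens the run by a controlled amount.

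For \(q\) odd and \(n\) even, put
\[
\eps(n)=\begin{cases}-1&\text{if \(q\equiv3\pmod4\) and \(n\equiv2\pmod4\),}\\ +1&\text{otherwise.}\end{cases}
\]
Our first result is a complete answer for \(\F_{q^m}\)-linear codes (see Theorem~\ref{thm:A}).

\medskip\noindent{\bf Theorem A}
{\it Let \(2\le 2k\le n\le m\). There is a self-orthogonal \(\F_{q^m}\)-linear MRD code of length \(n\) and dimension \(k\) if and only if \(q\) is odd and either
\begin{itemize}
\item[(1)] \(2k<n\), or
\item[(2)] \(2k=n\), \(m\) is even and \(\eps(n)=-1\).
\end{itemize}}

For matrix codes the answer is different (see Theorem~\ref{thm:B}).

\medskip\noindent{\bf Theorem B}
{\it Let \(2\le 2k\le n\le m\), and consider self-orthogonal \([m\times n,mk,n-k+1]_q\) MRD codes.
\begin{itemize}
\item[(1)] If \(2k<n\), such a code exists if and only if \(q\) is odd.
\item[(2)] Let \(2k=n\), so that the code is self-dual. It is necessary that \(q\) is odd and \(m\) is even. Under these conditions, a code exists if \(\eps(m)=-1\), or \(\eps(n)=-1\), or \(m\ge2n\).
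\item[(3)] Let \(2k=n=m\) and \(n\equiv2\pmod4\). A code exists if and only if \(q\equiv3\pmod4\).
\end{itemize}}

Theorem B does not decide the self-dual case when
\begin{equation}\label{eq:window}
\eps(m)=\eps(n)=+1,\qquad n\le m<2n,
\end{equation}
except for the squares in part (3). In this range we prove only that no example can be linear over a field of order \(q^m\) (Proposition~\ref{prop:window}).

The symplectic problem has no exceptional cases (see Theorem~\ref{thm:C}).

\medskip\noindent{\bf Theorem C}
{\it Let \(q\) be a prime power and let \(\ell,N,d\ge1\). An \(\F_q\)-linear stabilizer code with \(\ell\) layers, \(N\) cells and rank distance \(d\) encodes at most
\[
\ell N-(d-1)\max\{\ell,2N\}
\]
qudits. Whenever this number is nonnegative, there is a code that attains it.}

\medskip
Several ingredients are due to others. The argument in characteristic \(2\) is that of~\cite{NW}. The idea of obstructing self-duality by isotropic subspaces defined over the ground field should be credited to~\cite{Ber}, and we claim no novelty for the necessity part of Theorem A. Symmetric forms with a run of zero coefficients make up the codes studied by Schmidt~\cite{Sch}. The upper bound in Theorem C adapts the usual proof of the quantum Singleton bound. The contributions of this paper are the existence statements for all \(n\le m\) and the obstructions for arbitrary matrix codes.

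The rest of the paper proceeds as follows. Section~\ref{sec:prelim} recalls rank-metric codes and bilinear forms, and gives the puncturing construction. Section~\ref{sec:odd} treats odd \(q\), and Section~\ref{sec:even} treats even \(q\). Section~\ref{sec:app} assembles Theorems A and B and proves Theorem C. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let \(F=\F_q\) and \(K=\F_{q^m}\), and assume \(m\ge n\ge2\). We write \(\sigma\) for the map \(x\mapsto x^q\) and \(\Tr\) for the trace from \(K\) to \(F\).

\subsection{Rank-metric codes and their duals}

An \([m\times n,\rho,d]_q\) code is a \(\rho\)-dimensional subspace of \(\M_{m\times n}(F)\) whose nonzero elements have minimum rank \(d\). The Singleton bound states that \(\rho\le m(n-d+1)\), and the code is {\bf MRD} if equality holds. The {\bf Delsarte dual} \(\C^\perp\) is taken with respect to \(\langle A,A'\rangle=\tr(AA'^T)\). A code is {\bf self-orthogonal} if \(\C\subseteq\C^\perp\), and {\bf self-dual} if \(\C=\C^\perp\).

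\begin{proposition}[\cite{Del}]\label{prop:dual}
Let \(1\le k<n\). There exist \([m\times n,mk,n-k+1]_q\) codes, and the dual of any such code is an \([m\times n,m(n-k),k+1]_q\) code.
\end{proposition}

Given an \(F\)-basis of \(K\), a vector \(u\in K^n\) corresponds to the \(m\times n\) matrix whose \(a\)-th column holds the coordinates of \(u_a\). A \(K\)-subspace of \(K^n\) is called MRD if the corresponding matrix code is MRD. For \(K\)-linear codes, duality refers to the form \(\sum_a u_av_a\) unless another form is named.

\begin{proposition}[\cite{Del,Gab}]\label{prop:gab}
Let \(g=(g_1,\dots,g_n)\in K^n\) have \(F\)-independent entries, and let \(1\le k\le n\). Then the \(K\)-span \(\mathcal G_k(g)\) of \(g,\sigma(g),\dots,\sigma^{k-1}(g)\) is an MRD code of dimension \(k\) over \(K\).
\end{proposition}

We need other inner products as well. Let \(G\in\mathrm{GL}_n(F)\) be symmetric or alternating. Let \(e=0\), or let \(m\) be even and \(e=m/2\). Put
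\[
[u,v]_{G,e}=\sum_{a,b}G_{ab}\,u_a\,\sigma^e(v_b)\qquad(u,v\in K^n).
\]
Let \(\beta\in K^*\), and let \(\Gamma\) be the Gram matrix of \((x,y)\mapsto\Tr(\beta x\sigma^e(y))\) in a basis of \(K\). If \(A,A'\) are the matrices of \(u,v\) in that basis, then
\begin{equation}\label{eq:transfer}
\sum_{a,b}G_{ab}\,(A^T\Gamma A')_{ab}=\Tr\bigl(\beta\,[u,v]_{G,e}\bigr).
\end{equation}
For \(G=I_n\) and \(\Gamma=I_m\), the left side is \(\langle A,A'\rangle\).

\subsection{Bilinear forms and semifield codes}

We identify a form with its Gram matrix, and write \(\cong\) for isometry and \(\perp\) for orthogonal sum. The following facts are standard~\cite{Tay}.

Let \(q\) be odd. A nondegenerate symmetric form is determined by its dimension and the square class of its determinant. Hence it has \(I_n\) as an orthogonal summand whenever its dimension exceeds \(n\). In dimension \(2w+1\), its largest totally isotropic subspaces have dimension \(w\). In dimension \(2w\), they have dimension \(w\) if \((-1)^w\det\) is a square, and dimension \(w-1\) otherwise. The form is then called {\bf hyperbolic} or {\bf elliptic}, respectively. Thus, for even \(n\), the form \(I_n\) is hyperbolic exactly when \(\eps(n)=+1\).

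For any \(q\), an alternating form is determined by its dimension and rank. We write \(J_{2N}\) for the standard nondegenerate one.

Every \(F\)-bilinear form on \(K\) has a unique expression
\[
B(x,y)=\sum_{j\in\mathbb Z/m}\Tr\bigl(c_j\,\sigma^j(x)\,y\bigr),\qquad c_j\in K.
\]
Put \(\supp B=\{j\mid c_j\ne0\}\). For \(B\neq0\), let \(\delta_e(B)\) be the distance from \(e\) to \(\supp B\) in the cycle \(\mathbb Z/m\).

The construction starts from forms with very small support. The forms in parts (1) and (2) below, together with \(0\), make up semifield codes of the field \(K\). The form \(S_+\) in part (3) is a codeword of the semifield code of Albert's commutative twisted field~\cite{Alb}.

\begin{lemma}\label{lem:seeds}
Let \(\beta\in K^*\).
\begin{itemize}
\item[(1)] The form \(T_\beta(x,y)=\Tr(\beta xy)\) has support \(\{0\}\). If \(q\) is odd, every nondegenerate symmetric form of dimension \(m\) is isometric to some \(T_\beta\). If \(q\) is even, \(T_1\cong I_m\).
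\item[(2)] Let \(m=2h\). The form \(H_\beta(x,y)=\Tr(\beta x\sigma^h(y))\) is nondegenerate and has support \(\{h\}\). It is alternating if \(\sigma^h(\beta)=-\beta\). It is symmetric and elliptic if \(q\) is odd and \(\sigma^h(\beta)=\beta\).
\item[(3)] Let \(m=2s+1\). The forms \(S_\pm(x,y)=\Tr(\sigma^s(x)y\pm x\sigma^s(y))\) have support \(\{s,s+1\}\). The form \(S_-\) is alternating of rank \(m-1\). If \(q\) is odd, \(S_+\) is symmetric and nondegenerate.
\item[(4)] If \(q\) is odd and \(m=2h\ge4\), there is a hyperbolic symmetric form on \(K\) with support \(\{h-1,h+1\}\).
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have \(\det T_\beta=N_{K/F}(\beta)\det T_1\), and the norm is surjective. This proves the claim for odd \(q\). For even \(q\), the field \(K\) has a self-dual basis~\cite{SL}.

(2) We have \(H_\beta(x,y)=\Tr(\sigma^h(\beta)\sigma^h(x)y)\), which gives the support and nondegeneracy. It also gives symmetry when \(\sigma^h(\beta)=\beta\). Moreover,
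\[
H_\beta(x,x)=\Tr_{\F_{q^h}/F}\bigl((\beta+\sigma^h(\beta))\,x^{1+q^h}\bigr).
\]
This vanishes identically if \(\sigma^h(\beta)=-\beta\). If \(q\) is odd and \(\sigma^h(\beta)=\beta\), it has \((q^h+1)(q^{h-1}-1)\) nonzero zeros. A hyperbolic form has \((q^h-1)(q^{h-1}+1)\), so \(H_\beta\) is elliptic.

(3) We have \(S_\pm(x,y)=\Tr((\sigma^s(x)\pm\sigma^{s+1}(x))y)\). So the radical is \(\{x\mid\sigma(x)=\mp x\}\). For \(S_-\) this is \(F\). For \(S_+\) and odd \(q\) it is zero, because \(\sigma(x)=-x\) implies \(x=\sigma^m(x)=-x\).

(4) Choose \(a\in K^*\) with \(\sigma^h(a)=-a\), and put
\[
B(x,y)=\Tr\bigl(a(\sigma^{h-1}(x)y+x\sigma^{h-1}(y))\bigr).
\]
This form is symmetric, has the stated support, and vanishes on \(\F_{q^h}\times\F_{q^h}\). It remains to choose \(a\) so that \(B\) is nondegenerate.

A nonzero \(x\) in the radical satisfies \(a\sigma^{h-1}(x)=-\sigma^{1-h}(ax)\). Apply the norm \(\nu\) from \(K\) to \(\F_{q^2}\). The maps \(\sigma^{h-1}\) and \(\sigma^{1-h}\) agree on \(\F_{q^2}\), so
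\[
\nu(a)=(-1)^h\sigma^{h-1}(\nu(a)).
\]
For odd \(h\) this is impossible. For even \(h\) it says that \(\nu(a)\in F\). In that case, replacing \(a\) by \(ua\) with \(u\in\F_{q^h}^*\) multiplies \(\nu(a)\) by an arbitrary nonzero square of \(\F_{q^2}\). Some of these squares lie outside \(F\), so we can arrange \(\nu(a)\notin F\).
\end{proof}

\subsection{Puncturing and the orthogonality conditions}

By puncturing a form we mean restricting it to a subspace, that is, deleting some rows and the matching columns of a Gram matrix. The next lemma shows that this can be done inside \(K\) with control of the support.

\begin{lemma}\label{lem:puncture}
Let \(B\) be a bilinear form on \(K\), and let \(Z\subseteq K\) be an \(F\)-subspace of codimension \(r<m\). There is an \(F\)-linear surjection \(D:K\to Z\) such that \(B'(x,y)=B(Dx,Dy)\) satisfies
\[
\supp B'\subseteq\supp B+\{-r,\dots,r\}.
\]
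\end{lemma}

\begin{proof}
Let \(Z'\) be the orthogonal complement of \(Z\) with respect to \(T_1\). It has dimension \(r\), so
\[
\prod_{z\in Z'}(x-z)=\sum_{i=0}^r\lambda_i\sigma^i(x)
\]
for some \(\lambda_i\in K\). This linear map has kernel \(Z'\). Hence its adjoint \(D(x)=\sum_{i=0}^r\sigma^{-i}(\lambda_ix)\) has image \(Z\). The form \(B'\) is a sum of terms
\[
\Tr\bigl(c_j\,\sigma^{j-i}(\lambda_ix)\,\sigma^{-i'}(\lambda_{i'}y)\bigr)
=\Tr\bigl(\sigma^{i'}(c_j)\,\sigma^{j-i+i'}(\lambda_ix)\,\lambda_{i'}y\bigr),
\]
with \(j\in\supp B\) and \(0\le i,i'\le r\). Each term has support contained in \(\{j-i+i'\}\).
\end{proof}

All the \(K\)-linear codes in this paper come from the following proposition.

\begin{proposition}\label{prop:key}
Let \(G\) and \(e\) be as above. Let \(B\) be a symmetric or alternating form on \(K\) with \(B\cong G\perp E\), and suppose that \(E\) has a totally isotropic subspace of dimension \(w\). If \(1\le k\le n\) and
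\begin{equation}\label{eq:gap}
k\le\delta_e(B)-(m-n-w),
\end{equation}
then there is a \(K\)-linear MRD code of length \(n\) and dimension \(k\) that is self-orthogonal for \([\ ,\ ]_{G,e}\).
\end{proposition}

\begin{proof}
For \(g\in K^n\) and \(j\in\mathbb Z/m\), put
\[
c_j(g)=\sum_{a,b}G_{ab}\,\sigma^j(g_a)\,g_b .
\]
Then \([\sigma^i(g),\sigma^{i'}(g)]_{G,e}=\sigma^{i'+e}(c_{i-i'-e}(g))\), and \(-e=e\) in \(\mathbb Z/m\). So \(\mathcal G_k(g)\) is self-orthogonal if and only if
\begin{equation}\label{eq:orth}
c_{e+j}(g)=0\qquad\text{for }|j|<k.
\end{equation}
By Proposition~\ref{prop:gab}, it suffices to solve \eqref{eq:orth} with \(F\)-independent \(g_1,\dots,g_n\).

Let \(Z\) be the sum of the summand \(G\) and the given totally isotropic subspace of \(E\). Its codimension is \(r=m-n-w\). Let \(B'\) be the form given by Lemma~\ref{lem:puncture}. Then \(\delta_e(B')\ge\delta_e(B)-r\ge k\).

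Modulo its radical, \(B'\) is isometric to \(G\). Hence there are independent linear functionals \(x\mapsto\Tr(g_ax)\), \(1\le a\le n\), such that
\[
B'(x,y)=\sum_{a,b}G_{ab}\Tr(g_ax)\Tr(g_by)=\sum_j\Tr\bigl(c_j(g)\,\sigma^j(x)\,y\bigr).
\]
The \(g_a\) are \(F\)-independent, and \(\delta_e(B')\ge k\) gives \eqref{eq:orth}.
\end{proof}

\section{Proof of the main results when \(q\) is odd}\label{sec:odd}

In this section \(q\) is odd.

\subsection{Construction of self-orthogonal MRD codes}

\begin{proposition}\label{prop:euclid}
Let \(k\ge1\). Suppose that \(2k<n\), or that \(2k=n\), \(m\) is even and \(\eps(n)=-1\). Then there is a self-orthogonal \(K\)-linear MRD code of length \(n\) and dimension \(k\).
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:key} with \(G=I_n\), \(e=0\) and the following forms from Lemma~\ref{lem:seeds}. The last column is the right side of \eqref{eq:gap}.
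\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llccc}
\toprule
case&\(B\)&\(\delta_0(B)\)&\(w\)&bound on \(k\)\\
\midrule
\(m\) even, \(n\) odd&\(H_1\)&\(\frac m2\)&\(\frac{m-n-1}2\)&\(\frac{n-1}2\)\\
\(m,n\) even, \(\eps(n)=-1\)&\(H_1\)&\(\frac m2\)&\(\frac{m-n}2\)&\(\frac n2\)\\
\(m,n\) even, \(m>n\), \(\eps(n)=+1\)&\(H_1\)&\(\frac m2\)&\(\frac{m-n}2-1\)&\(\frac n2-1\)\\
\(m=n\ge4\) even, \(\eps(n)=+1\)&part (4)&\(\frac m2-1\)&\(0\)&\(\frac n2-1\)\\
\(m,n\) odd&\(cS_+\)&\(\frac{m-1}2\)&\(\frac{m-n}2\)&\(\frac{n-1}2\)\\
\(m\) odd, \(n\) even&\(S_+\)&\(\frac{m-1}2\)&\(\frac{m-n-1}2\)&\(\frac n2-1\)\\
\bottomrule
\end{tabular}
\end{center}

In the first, third and sixth rows \(m>n\), so \(B\cong I_n\perp E\) for some nondegenerate \(E\). Every such \(E\) has a totally isotropic subspace of the stated dimension.

In the second row, \(H_1\) and \(I_n\) are both elliptic. So \(H_1\cong I_n\perp E\) with \(E\) hyperbolic, where \(E=0\) if \(m=n\). In the fourth row, \(B\) and \(I_n\) are both hyperbolic, hence isometric.

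In the fifth row \(m\) is odd, so \(\det(cS_+)\) takes both square classes as \(c\) runs through \(F^*\). We choose \(c\) so that \(cS_+\cong I_n\perp E\) with \(E\) hyperbolic.

The only case missing from the table is \(m=n=2\) with \(\eps(2)=+1\), and there no \(k\) satisfies the hypothesis.
\end{proof}

For the Hermitian form there is no restriction on the type of \(I_n\).

\begin{proposition}\label{prop:hermodd}
Let \(m=2h\) and \(1\le k\le n/2\). There is a \(K\)-linear MRD code of length \(n\) and dimension \(k\) that is self-orthogonal for \([\ ,\ ]_{I_n,h}\).
\end{proposition}

\begin{proof}
Let \(E\) be a nondegenerate symmetric form of dimension \(m-n\) with a totally isotropic subspace of dimension \(w=\lfloor(m-n)/2\rfloor\). By Lemma~\ref{lem:seeds}(1), \(T_\beta\cong I_n\perp E\) for some \(\beta\). Since \(\delta_h(T_\beta)=h\), the right side of \eqref{eq:gap} is \(\lfloor n/2\rfloor\).
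\end{proof}

\subsection{A parity obstruction}

Call a subspace {\bf Lagrangian} if it equals its orthogonal complement. The next lemma is a form of the classical fact that the Lagrangians of a hyperbolic space fall into two families.

\begin{lemma}\label{lem:parity}
Let \(X,Y,\C\) be Lagrangians of a nondegenerate symmetric space over a field of odd characteristic. If \(\C\cap X=\C\cap Y=0\), then \(\dim X-\dim(X\cap Y)\) is even.
\end{lemma}

\begin{proof}
The space is \(X\oplus\C\), and \(Y\) is the graph of a linear map \(\varphi:X\to\C\). Since \(X,Y,\C\) are totally isotropic, the form \((x,x')\mapsto\langle\varphi x,x'\rangle\) on \(X\) is skew-symmetric. So its rank is even. As \(\C\) and \(X\) are paired perfectly, its radical is \(\ker\varphi=X\cap Y\).
\end{proof}

Suppose that \(n=2k\) and \(\eps(n)=+1\). Then \(F^n\) has a basis \(e_1,f_1,\dots,e_k,f_k\) of mutually orthogonal hyperbolic pairs. In the next two proofs we use the Lagrangians
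\[
U=\langle e_1,e_2,\dots,e_k\rangle,\qquad U'=\langle f_1,e_2,\dots,e_k\rangle,
\]
which meet in dimension \(k-1\).

\begin{proposition}\label{prop:vecno}
If there is a self-dual \(K\)-linear MRD code \(\C\) of length \(n=2k\), then \(\eps(n)=-1\) and \(m\) is even.
\end{proposition}

\begin{proof}
Suppose that \(\eps(n)=+1\). The \(K\)-spans of \(U\) and \(U'\) are Lagrangians of \(K^n\), and their vectors have rank at most \(k\). The code \(\C\) has distance \(k+1\), so it meets both trivially. But the two spans meet in codimension \(1\), contrary to Lemma~\ref{lem:parity}.

Hence \(\eps(n)=-1\), that is, \((-1)^k\) is a nonsquare in \(F\). Since \(K^n\) contains the Lagrangian \(\C\), the element \((-1)^k\) is a square in \(K\). So \(m\) is even.
\end{proof}

\begin{proposition}\label{prop:matno}
Let \(\C\) be a self-dual \([m\times n,mk,k+1]_q\) code, where \(n=2k\). Then \(m\) is even. If \(m=n\) and \(k\) is odd, then \(q\equiv3\pmod4\).
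\end{proposition}

\begin{proof}
Suppose that \(m\) is odd. The form \(I_{mn}\) has the Lagrangian \(\C\), so \((-1)^{mk}=(-1)^k\) is a square and \(\eps(n)=+1\). Let \(X\) and \(Y\) consist of the matrices with all rows in \(U\) and in \(U'\), respectively. Both are Lagrangians consisting of matrices of rank at most \(k\), so both meet \(\C\) trivially. However,
\[
\dim X-\dim(X\cap Y)=mk-m(k-1)=m
\]
is odd, contrary to Lemma~\ref{lem:parity}.

Now suppose that \(m=n\), \(k\) is odd and \(q\equiv1\pmod4\). Then \(\eps(n)=+1\). Keep \(X\), and let \(Y\) consist of the matrices with all \emph{columns} in \(U\). Again \(Y\) is a Lagrangian that meets \(\C\) trivially. This time
\[
\dim X-\dim(X\cap Y)=2k^2-k^2=k^2
\]
is odd, which is again a contradiction.
\end{proof}

\subsection{Self-dual matrix codes}

\begin{proposition}\label{prop:matyes}
Let \(n=2k\) and let \(m\) be even. If \(\eps(n)=-1\), or \(\eps(m)=-1\), or \(m\ge2n\), then there is a self-dual \([m\times n,mk,k+1]_q\) code.
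\end{proposition}

\begin{proof}
Write \(m=2h\). It suffices to find a self-orthogonal code, since its dimension is \(mn/2\).

If \(\eps(n)=-1\), take the code of Proposition~\ref{prop:euclid}. Expand it in an orthonormal basis for some \(T_\beta\cong I_m\), and apply \eqref{eq:transfer}.

If \(\eps(m)=-1\), then \(H_1\cong I_m\), because both forms are elliptic. Take the code of Proposition~\ref{prop:hermodd}. Expand it in an orthonormal basis for \(H_1\), and apply \eqref{eq:transfer}.

Finally, let \(\eps(m)=+1\) and \(h\ge n\). Choose \(P\in\mathrm{GL}_m(F)\) with
\[
P^TP=\begin{pmatrix}0&I_h\\ I_h&0\end{pmatrix}.
\]
Let \(\C_1\) be an \([h\times n,hk,k+1]_q\) code. By Proposition~\ref{prop:dual}, \(\C_1^\perp\) has the same parameters. Put
\[
\C=\left\{P\begin{pmatrix}A\\ B\end{pmatrix}\ \middle|\ A\in\C_1,\ B\in\C_1^\perp\right\}.
\]
This code has dimension \(mk\) and minimum rank \(k+1\). The product of two codewords is \(\langle A,B'\rangle+\langle B,A'\rangle=0\).
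\end{proof}

\begin{example}
Let \(q=5\), \(m=4\) and \(n=2\), so that only the condition \(m\ge2n\) holds. Put
\[
T=\begin{pmatrix}-1&-1&-1&-1\\1&-1&-1&1\\1&1&-1&-1\\1&-1&1&-1\end{pmatrix}.
\]
Then \(T^TT=-I\) and \(T^2+2T+4I=0\). The polynomial \(X^2+2X+4\) has no root in \(\F_5\), so \(T\) has no eigenvector. Hence \(\{[\,x\mid Tx\,]:x\in\F_5^4\}\) is a self-dual \([4\times2,4,2]_5\) code.
\end{example}

The last result of this section shows that the range \eqref{eq:window} cannot be reached by \(K\)-linear codes, whatever basis is used to expand them.

\begin{proposition}\label{prop:window}
Assume \eqref{eq:window}, and let \(\C\) be a self-dual \([m\times n,mk,k+1]_q\) code. Then the algebra
\[
\mathcal I=\{X\in\M_{m\times m}(F)\mid X\C\subseteq\C\}
\]
has no \(F\)-subalgebra isomorphic to \(K\) and containing \(I_m\).
\end{proposition}

\begin{proof}
Suppose it has one, and identify it with \(K\). Then \(F^m\) is a simple faithful \(\mathcal I\)-module. By Wedderburn's theorem, \(\mathcal I\) is a full matrix algebra of some size \(j\) over a subfield of \(K\), and \(\mathcal I=K\) if \(j=1\).

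Suppose that \(j\ge2\). Then \(I_m\) is a sum of \(j\) orthogonal idempotents \(\pi_i\in\mathcal I\), each of rank \(m/j<n\). We have \(\C=\bigoplus_i\pi_i\C\). Each \(\pi_i\C\) may be viewed as a code of \((m/j)\times n\) matrices with distance at least \(k+1\). By the Singleton bound, its dimension is at most \(n\max\{m/j-k,0\}\). Adding these bounds gives \(mn/2\le n(m-n)\), that is, \(m\ge2n\). This contradicts \eqref{eq:window}, so \(\mathcal I=K\).

For \(X\in\mathcal I\) and \(A,A'\in\C\) we have \(\langle X^TA,A'\rangle=\langle A,XA'\rangle=0\). Since \(\C\) is self-dual, \(X^T\in\mathcal I\). Hence transposition acts on \(K\) as \(\sigma^e\), with \(e=0\) or \(e=m/2\).

Identify \(F^m\) with \(K\) as a \(K\)-module. The standard form \(b\) on \(F^m\) satisfies \(b(x,y)=b(x\sigma^e(y),1)\). So \(b(x,y)=\Tr(\beta x\sigma^e(y))\) for some \(\beta\ne0\).

If \(e=m/2\), the symmetry of \(b\) gives \(\sigma^e(\beta)=\beta\). Then \(b\) is elliptic by Lemma~\ref{lem:seeds}(2), contrary to \(\eps(m)=+1\).

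If \(e=0\), then \eqref{eq:transfer} gives \(\Tr(\beta\lambda\sum_au_av_a)=0\) for all \(u,v\in\C\) and \(\lambda\in K\). So \(\C\) is a self-dual \(K\)-linear MRD code. By Proposition~\ref{prop:vecno}, this contradicts \(\eps(n)=+1\).
\end{proof}

\section{Proof of the main results when \(q\) is even}\label{sec:even}

In this section \(q\) is even. For the standard inner products there are no codes, by the argument of Nebe and Willems~\cite{NW}.

\begin{proposition}\label{prop:evenno}
Let \(1\le k<n\). There is no self-orthogonal \([m\times n,mk,n-k+1]_q\) code, and no self-orthogonal \(K\)-linear MRD code of length \(n\) and dimension \(k\).
\end{proposition}

\begin{proof}
Let \(\mathbf 1\) be the all-one matrix. In characteristic \(2\) we have \(\langle A,A\rangle=\langle A,\mathbf 1\rangle^2\). So the dual of a self-orthogonal matrix code contains \(\mathbf 1\), which has rank \(1\). This contradicts Proposition~\ref{prop:dual}. The second statement follows from the first by \eqref{eq:transfer}, since \(T_1\cong I_m\).
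\end{proof}

The Hermitian construction does carry over, and we need it for binary quantum codes.

\begin{proposition}\label{prop:hermeven}
The statement of Proposition~\ref{prop:hermodd} also holds for even \(q\).
\end{proposition}

\begin{proof}
We have \(T_1\cong I_n\perp I_{m-n}\) and \(\delta_h(T_1)=h\). In \(I_{m-n}\), the sums of the first and second, the third and fourth, and later pairs of basis vectors span a totally isotropic subspace. Its dimension is \(w=\lfloor(m-n)/2\rfloor\). So the right side of \eqref{eq:gap} is again \(\lfloor n/2\rfloor\).
\end{proof}

\section{Applications of the main results}\label{sec:app}

\subsection{Existence of self-orthogonal MRD codes}

\begin{theorem}\label{thm:A}
Theorem A holds.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:euclid}. Necessity follows from Propositions~\ref{prop:vecno} and~\ref{prop:evenno}.
\end{proof}

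\begin{theorem}\label{thm:B}
Theorem B holds.
\end{theorem}

\begin{proof}
Even \(q\) is excluded by Proposition~\ref{prop:evenno}, so let \(q\) be odd. For part (1), expand the code of Proposition~\ref{prop:euclid} in an orthonormal basis for some \(T_\beta\cong I_m\), and apply \eqref{eq:transfer}. Parts (2) and (3) follow from Propositions~\ref{prop:matno} and~\ref{prop:matyes}.
\end{proof}

\begin{corollary}
Let \(m\ge2n\). A self-dual MRD code of \(m\times n\) matrices over \(\F_q\) exists if and only if \(q\) is odd and both \(m\) and \(n\) are even.
\end{corollary}

\begin{proof}
A self-dual MRD code has dimension \(mk=mn/2\), so \(n\) is even. Now apply Theorem B(2).
\end{proof}

\subsection{Optimal quantum rank-metric codes}

We use the model of~\cite{DZ} in its symplectic description. An error on \(\ell\) layers of \(N\) qudits is a matrix in \(\M_{\ell\times2N}(F)\), with one row for each layer, and its weight is its rank. Put
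\[
\langle A,A'\rangle_s=\tr(AJ_{2N}A'^T).
\]
A {\bf stabilizer code} is an \(F\)-subspace \(\C\) with \(\C\subseteq\C^{\perp_s}\). It encodes \(\kappa=\ell N-\dim\C\) qudits. Its {\bf rank distance} is the least rank in \(\C^{\perp_s}\setminus\C\) if \(\kappa>0\), and the least nonzero rank in \(\C\) if \(\kappa=0\).

We need one more application of Proposition~\ref{prop:key}, which is valid in every characteristic.

\begin{proposition}\label{prop:alt}
Let \(n\) be even and \(1\le k\le n/2\). There is a \(K\)-linear MRD code of length \(n\) and dimension \(k\) that is self-orthogonal for \([\ ,\ ]_{J_n,0}\).
\end{proposition}

\begin{proof}
If \(m=2h\), take \(B=H_\beta\) with \(\sigma^h(\beta)=-\beta\ne0\). Then \(B\cong J_n\perp J_{m-n}\), so we may take \(w=(m-n)/2\), and \(\delta_0(B)=m/2\).

If \(m\) is odd, take \(B=S_-\). Then \(B\cong J_n\perp E\), where \(E\) is alternating with a one-dimensional radical. So we may take \(w=(m-n+1)/2\), and \(\delta_0(B)=(m-1)/2\).

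In both cases the right side of \eqref{eq:gap} is \(n/2\).
\end{proof}

\begin{theorem}\label{thm:C}
Theorem C holds.
\end{theorem}

\begin{proof}
The case \(d=1\) is settled by \(\C=0\), so let \(k=d-1\ge1\). Put \(m=\max\{\ell,2N\}\) and \(n=\min\{\ell,2N\}\). Then \(mn=2\ell N\), and the claimed bound says that \(\dim\C\ge mk\).

\emph{The bound.} If \(\kappa=0\), the Singleton bound gives \(mn/2\le m(n-k)\). Hence \(\dim\C=mn/2\ge mk\).

Let \(\kappa>0\). Transposing if necessary, we view the errors as \(m\times n\) matrices. The space \(F^n\) of rows then carries the form \(I_\ell\) or \(J_{2N}\). For a subspace \(U\subseteq F^n\), let \(\mathcal A_U\) be the space of matrices with all rows in \(U\). Its symplectic dual is \(\mathcal A_{U^\perp}\), so
\[
\dim(\C^{\perp_s}\cap\mathcal A_U)=m\dim U-\dim\C+\dim(\C\cap\mathcal A_{U^\perp}).
\]
If \(\dim U\le k\), then \(\C^{\perp_s}\cap\mathcal A_U=\C\cap\mathcal A_U\) by the definition of the distance. Therefore
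\begin{equation}\label{eq:clean}
\dim\C=m\dim U+\dim(\C\cap\mathcal A_{U^\perp})-\dim(\C\cap\mathcal A_U).
\end{equation}
If \(2k>n\), choose \(U\) so that \(U\) and \(U^\perp\) both have dimension at most \(k\). Adding \eqref{eq:clean} for these two spaces gives \(2\dim\C=mn\), contrary to \(\kappa>0\).

So \(2k\le n\), and we can choose \(k\)-dimensional spaces \(U\) and \(U'\subseteq U^\perp\). Then also \(U\subseteq U'^\perp\). Adding \eqref{eq:clean} for \(U\) and \(U'\) gives \(2\dim\C\ge2mk\).

\emph{The construction.} Suppose that \(mk\le\ell N\), that is, \(k\le n/2\).

If \(m=\ell\), take the code of Proposition~\ref{prop:alt} and expand it in an orthonormal basis for some \(T_\beta\cong I_m\).

If \(m=2N\), take the code of Proposition~\ref{prop:hermodd} or~\ref{prop:hermeven}. Choose \(\beta\ne0\) with \(\sigma^N(\beta)=-\beta\). Expand the code in a basis in which \(H_\beta\) has Gram matrix \(J_{2N}\), and transpose.

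In both cases \eqref{eq:transfer} shows that the result is a stabilizer code \(\C\), and it is MRD of dimension \(mk\). The space \(\C^{\perp_s}\) is the Delsarte dual of \(\C J_{2N}\), so its minimum rank is \(k+1=d\) by Proposition~\ref{prop:dual}. If \(\kappa=0\), this is the rank distance. If \(\kappa>0\), then \(\C\) has minimum rank \(n-k+1>d\). So the words of rank \(d\) lie outside \(\C\), and the rank distance is again \(d\).
\end{proof}

\begin{example}
Let \(q=2\), \(\ell=5\) and \(N=2\). Write \(K=\F_2(\alpha)\) with \(\alpha^5=\alpha^2+1\), and take
\[
g=(1,\alpha^4,\alpha,\alpha^6).
\]
The entries are independent, since \(\alpha^6=\alpha^3+\alpha\). For \(G=J_4=\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)\) and \(k=2\), the conditions \eqref{eq:orth} reduce to
\[
g_1g_3(g_1+g_3)=g_2g_4(g_2+g_4).
\]
Both sides equal \(\alpha^{19}\), because \(1+\alpha=\alpha^{18}\) and \(1+\alpha^2=\alpha^5\). Hence \(\mathcal G_2(g)\), expanded in a self-dual basis, defines a stabilizer state on ten qubits with rank distance \(3\).
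\end{example}

\section{Conclusions and discussions}\label{sec:concl}

Puncturing a single form of small support solves the orthogonality equations for every length \(n\le m\). Together with the obstructions above, this determines all parameters of self-orthogonal \(\F_{q^m}\)-linear MRD codes of length at most \(m\), and of optimal quantum rank-metric codes. It also determines all parameters of self-orthogonal MRD matrix codes outside the range \eqref{eq:window}.

Inside that range, we have excluded the square matrices of order \(n\equiv2\pmod4\), and all codes that are linear over a field of order \(q^m\). The remaining cases seem to require either a new obstruction or a different kind of MRD code. Two questions describe them.

\begin{problem}
Is there a self-dual MRD code of \(n\times n\) matrices for some \(n\) divisible by \(4\)?
\end{problem}

\begin{problem}
Is there a self-dual MRD code of \(m\times n\) matrices with \(n<m<2n\) and \(\eps(m)=\eps(n)=+1\)? The smallest case is \(m=6\), \(n=4\), \(q=5\).
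\end{problem}

\end{document}
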